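# A short proof of the Bonanno–Collet theorems on the complexity of extended dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonanno and Collet showed that the orbits of an extended dynamical system have a complexity per unit time and volume, and that its supremum over invariant measures is the topological entropy per unit volume. We give short proofs of both results from the ergodic theorems of Birkhoff and Kingman and Kraft's inequality. The variational principle needs only two of their four axioms on the complexity function, and all functions satisfying these two axioms give the same invariant.

## 1. Introduction

Bonanno and Collet [BC] define a complexity per unit time and volume for a translation-invariant flow on a space of functions on the line. They prove that it exists almost surely [BC, Theorem 2.2]. They also prove that its supremum over invariant measures is the topological entropy of Collet and Eckmann [CE]; this is [BC, Theorem 2.3]. We reprove both theorems.

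**Previous work.** For a single map, the relation between orbit complexity and entropy is due to Brudno [Br]. It has been extended to shifts over $\mathbb Z^d$ and over computable amenable groups [FT, Mo, Al]. Those results do not treat the iterated limits or the axiomatic complexity functions of [BC], for which the original proof is the only one we know.

The original existence proof uses Schürger's almost subadditive ergodic theorem twice, a decomposition theorem of Derriennic, and a moving-average theorem proved in an appendix. The variational principle takes five further lemmas and three successive constructions of measures.

**What is new.**

1. The complexity is within $o(n)$ of an exactly subadditive function on words. Kingman's theorem therefore replaces Schürger's.
2. The limit along moving windows follows by shifting the left endpoint to a nearby return time. This removes Derriennic's theorem and the moving-average theorem, and gives both bounds at once.
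3. The variational principle uses one measure and one application of Kraft's inequality. Space, time and the passage to continuous parameters are handled together.

We use no lemma of [BC] and no measure-theoretic entropy. In particular, we do not use Brudno's theorem or the classical variational principle.

The proof also gives more. Axioms (H1) and (H2) are unnecessary for the variational principle, ergodic measures suffice, and the invariant is the same for all good complexity functions.

The statements in [BC] leave out four conditions that their proofs use. We list them after Theorem 2. The appendix, which is not needed for the proofs, shows that the statements are false without them.

## 2. Setting and statements

Logarithms are in base 2. A *window* is a compact interval of positive length.

### The system

Let $\mathcal F$ be a set of functions on $\mathbb R$, with space translations $\zeta_x$ and a commuting flow $\varphi_t$, where $x,t\in\mathbb R$. For each window $\Lambda$, the metric on $\mathcal F|_\Lambda$ gives a pseudometric $d_\Lambda$ on $\mathcal F$. These form a translation-invariant projective system: $d_\Lambda$ increases with $\Lambda$, and $d_\Lambda(\zeta_xf,\zeta_xg)=d_{\Lambda+x}(f,g)$. They define the topology of $\mathcal F$. As usual for flows, orbits are continuous (measurability suffices; see the end of the appendix). Measures are Borel probability measures, and *invariant* means invariant under both flows.

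An *$(\epsilon,\Lambda)$-ball* is an open $d_\Lambda$-ball of radius less than $\epsilon$. An *$(\epsilon,\Lambda)$-cover* is a finite cover $\mathcal U=(U_a)_{a\in A}$ of $\mathcal F$ by such balls. The standing assumptions of [BC] are as follows.

* **(A1)** An $(\epsilon,\Lambda)$-cover exists for all $\epsilon$ and $\Lambda$.
* **(A2)** There is an integer $q$ such that, for adjacent windows $\Lambda_1,\Lambda_2$, the intersection of an $(\epsilon,\Lambda_1)$-ball and an $(\epsilon,\Lambda_2)$-ball is covered by $q$ $(\epsilon,\Lambda_1\cup\Lambda_2)$-balls.
* **(A3)** There are $\gamma,C>0$ and $\Gamma>1$ with the following property. If $|\Lambda|>2C/\epsilon$, $0<t<\epsilon|\Lambda|/C$ and $d_\Lambda(f,g)<\epsilon$, then $d_{\Lambda'}(\varphi_tf,\varphi_tg)<\Gamma e^{\gamma t}\epsilon$. Here $\Lambda'$ is $\Lambda$ shortened by $C(t+1)/\epsilon$ at each end.

By induction, (A2) gives:

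> **Gluing.** A set that lies in an $(\epsilon,\Lambda_i)$-ball for each of $l$ consecutive windows $\Lambda_i$ is covered by $q^l$ $(\epsilon,\bigcup_i\Lambda_i)$-balls.

We need only one consequence of (A3). For all $\eta,\tau>0$ there are $\epsilon,r>0$ such that, for all $a<b$,
$$
d_{[a-r,b+r]}(f,g)<2\epsilon\quad\Longrightarrow\quad d_{[a,b]}(\varphi_sf,\varphi_sg)<\eta\quad\text{for }0\le s\le\tau. \tag{1}
$$
Indeed, take $2\epsilon=\eta/(\Gamma e^{\gamma\tau})$ and $r=C(\tau+1)/(2\epsilon)$.

A set is *$(\Lambda,T,\eta)$-separated* if any two distinct points $f,g$ in it satisfy $d_\Lambda(\varphi_tf,\varphi_tg)\ge\eta$ for some $t\in(0,T)$. The largest size $N^\eta_\Lambda(T)$ of such a set is finite, by (A1) and (1). Put
$$
h_{\rm top}(\eta)=\limsup_{L\to\infty}\frac1L\limsup_{T\to\infty}\frac{\log N^\eta_{[0,L]}(T)}{T},\qquad h_{\rm top}=\lim_{\eta\downarrow0}h_{\rm top}(\eta)\in[0,\infty].
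$$
This is the entropy of [CE, BC]. We do not need to know that the upper limits are limits.

### Complexity functions

Let $K\ge0$ be a function on words over finite alphabets, each alphabet being identified with some $\{1,\dots,N\}$. Error terms may depend on the alphabets. Following [BC], call $K$ *good* if it satisfies these axioms.

* **(H1)** (a) $K(u)\le K(uv)+O(\log(|u|+1))$. (b) $K(uv)\le K(u)+K(v)+h(|u|)+h(|v|)$, where $0\le h(n)=o(n)$.
* **(H2)** Let $w$ be a word over $A\times B\times\{1,\dots,Q\}$, with projections $w'$ to $A$ and $w''$ to $B$. Then (a) $K(w'),K(w'')\le K(w)+o(|w|)$, and (b) $K(w)\le K(w')+K(w'')+|w|\log Q+o(|w|)$.
* **(H3)** If $E\subset A^*\times\mathbb N$ is recursively enumerable with finite sections $E_n$, then $K(w)\le\log|E_n|+O_E(\log(n+1))$ for $w\in E_n$.
* **(H4)** For every $c$, at most $2^c$ words over $A$ have $K(w)<c$.

Our error terms are slightly more generous than those of [BC]. This only enlarges the class of good functions, which contains both plain and prefix Kolmogorov complexity [LV].

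The existence proof in [BC] does not assume (H3) or (H4), but it uses two further inequalities.

* **(H1\*)** $K(u_1\cdots u_l)\le\sum_i\big(K(u_i)+h(|u_i|)\big)$ for any number of factors, where $0\le h(n)=o(n)$.
* **(R)** For each $\alpha>0$ there is $c_\alpha$, independent of the alphabet, such that for $|w|=\lceil n\alpha\rceil$,
$$K(w_0w_{\lfloor\alpha\rfloor}\cdots w_{\lfloor(n-1)\alpha\rfloor})\le K(w)+c_\alpha n+o(n).$$

### Complexity of orbits

A word $w_0\cdots w_{n-1}$ is a *$\mathcal U$-name* of $f$ with step $\tau$ if $\varphi_{j\tau}f\in U_{w_j}$ for all $j<n$. Let $K_n(f,\tau,\mathcal U)$ be the least value of $K$ on these names. Define
$$
\begin{aligned}
K(f,\tau,\mathcal U)&=\limsup_{n\to\infty}\tfrac1nK_n(f,\tau,\mathcal U),&
K(f,\tau,\epsilon,\Lambda)&=\inf_{(\epsilon,\Lambda)\text{-covers }\mathcal U}K(f,\tau,\mathcal U),\\
K(f,\tau,\epsilon)&=\limsup_{p\to\infty,\ p\in\mathbb N}\tfrac1pK(f,\tau,\epsilon,[0,p]),&
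K(f,\tau)&=\lim_{\epsilon\downarrow0}K(f,\tau,\epsilon).
\end{aligned}
$$
The last limit is increasing, since decreasing $\epsilon$ leaves fewer covers. We use the same notation for other functions on words.

The points with a given name form an open set, so $K_n$ is bounded and upper semicontinuous in $f$. Fix a countable dense subset of $\mathcal F$, which exists by (A1). Call a cover *rational* if its centres lie in this set and its radii are rational. Every $(\epsilon,\Lambda)$-cover can be enlarged, ball by ball, to a rational $(\epsilon,\Lambda)$-cover, and this only adds names. So the infimum may be taken over countably many covers, and all the functions above are Borel.

For invariant $\mu$ put
$$
K_\mu(\tau,\epsilon)=\int K(f,\tau,\epsilon)\,d\mu,\qquad K_\mu(\tau)=\lim_{\epsilon\downarrow0}K_\mu(\tau,\epsilon)=\int K(f,\tau)\,d\mu,\qquad K_\mu=K_\mu(1).
$$
The limit is again increasing, with value in $[0,\infty]$.

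A sequence of windows $\Lambda_k=[a_k,b_k]$ is *admissible* if $|\Lambda_k|\to\infty$ and $|a_k|=O(|\Lambda_k|)$. This is equivalent to [BC, Definition 2.1].

**Theorem 1 (existence).** *Suppose that either* (i) *$K$ satisfies* (H1\*), (H2b) *and* (R), *or* (ii) *$K$ is good. Let $\mu$ be invariant and let $\tau,\epsilon>0$.*

(a) *For every cover $\mathcal U$, the sequence $K_n(f,\tau,\mathcal U)/n$ converges almost everywhere to a finite limit.*

(b) *For almost every $f$, along every admissible sequence,*
$$K(f,\tau,\epsilon,\Lambda_k)/|\Lambda_k|\longrightarrow K(f,\tau,\epsilon)<\infty.$$

(c) *This limit is almost everywhere invariant under $\varphi_\tau$ and each $\zeta_x$. It therefore equals $K_\mu(\tau,\epsilon)$ almost everywhere if $\mu$ is ergodic for the group these maps generate. That holds for all $\tau$ if $\mu$ is $\zeta$-ergodic, and for all but countably many $\tau$ if $\mu$ is $(\zeta,\varphi)$-ergodic.*

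(d) *$K_\mu(\tau)=\tau K_\mu$ for every $\tau$. If $\mu$ is $(\zeta,\varphi)$-ergodic, then for every $\tau$ we have $K(f,\tau)=\tau K_\mu$ almost everywhere.*

*In case* (i), *condition* (R) *is used only for* (d).

By (a), applied to the rational covers, and by (b), our upper limits agree almost everywhere with the limits used in [BC].

**Theorem 2 (variational principle).** *If $\mathcal F$ is compact and $K$ satisfies* (H3) *and* (H4), *then*
$$
\sup_{\mu\text{ invariant}}K_\mu=\sup_{\mu\text{ ergodic}}K_\mu=h_{\rm top}.
$$

Compactness refers to the topology of the $d_\Lambda$. It holds when $\mathcal F$ is the projective limit of compact spaces $\mathcal F|_\Lambda$.

Here are the four conditions that are implicit in [BC]. For good complexity functions we need neither of the first two.

| Condition | Where [BC] uses it | Counterexample without it |
|---|---|---|
| (H1b) for many factors, that is, (H1\*) | Lemma 3.2 | A.1 |
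| (R), with $c_\alpha=\alpha$ | Lemma 3.9 | A.4 |
| Ergodicity under space translations (we need less) | Lemmas 3.6, 3.8 | A.3 |
| Compactness, rather than precompactness, of $\mathcal F\vert_\Lambda$ | Lemmas 4.1, 4.2 | A.2 |

### Tools

Let $T$ be an invertible transformation preserving a probability measure.

*Kingman's theorem* [Ki]. If $X_n\ge0$ are integrable and $X_{m+n}\le X_m+X_n\circ T^m$, then $X_n/n$ converges almost everywhere and in $L^1$ to a $T$-invariant function. Its integral is $\inf_n\frac1n\int X_n$.

*Birkhoff's theorem* is used in this form: for almost every $f$ in a measurable set $E$, the set $\{j:T^jf\in E\}$ has a positive density in $\mathbb N$ and in $-\mathbb N$.

*Kraft's inequality* [LV]. A binary prefix code with lengths $\ell_i$ exists if and only if $\sum_i2^{-\ell_i}\le1$.

*Prefix complexity* [LV]. Let $P(w)$ be the length of a shortest program for $w$ on a universal prefix-free machine. Then $\sum_w2^{-P(w)}\le1$, and the relation $P(w)<n$ is recursively enumerable. For any fixed decoding algorithm, a self-delimiting description of $w$ in $\ell$ bits gives $P(w)\le\ell+O(1)$.

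The function $P$ falls under case (i). For (H1\*), concatenate programs, each followed by a bit saying whether another follows; this gives a constant $h$. For (H2b), concatenate programs for $w'$ and $w''$ and append $\lceil|w|\log Q\rceil$ bits. For (R), append the increments of $\lfloor j\alpha\rfloor$, which take at most two values.

## 3. Proof of Theorem 1 in case (i)

### The time limit

Call a function $\Phi\ge0$ on words *subadditive* if $\Phi(uv)\le\Phi(u)+\Phi(v)$. Names can be concatenated, so Kingman's theorem for $\varphi_\tau$ then applies to $\Phi_n(\cdot,\tau,\mathcal U)$. Take
$$
\Phi(w)=\min_{w=u_1\cdots u_l}\ \sum_i\big(K(u_i)+h(|u_i|)\big).
$$
This function is subadditive, and (H1\*) gives $K(w)\le\Phi(w)\le K(w)+h(|w|)$. This proves (a). It also shows that $K(w)=O(|w|)$ on each alphabet.

### The volume limit

Fix $\tau,\epsilon$ and put $G(f,\Lambda)=K(f,\tau,\epsilon,\Lambda)+\log q$. Then $G(\zeta_xf,\Lambda)=G(f,\Lambda+x)$.

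Let $\mathcal U,\mathcal V$ be covers for adjacent windows $\Lambda_1,\Lambda_2$, with alphabets $A,B$. Covering each $U_a\cap V_b$ by $q$ balls gives a cover for $\Lambda_1\cup\Lambda_2$ with alphabet $A\times B\times\{1,\dots,q\}$. Any $\mathcal U$-name and $\mathcal V$-name of $f$ of equal length are the projections of a name for this cover. So (H2b) gives
$$G(f,\Lambda_1\cup\Lambda_2)\le G(f,\Lambda_1)+G(f,\Lambda_2).$$
All windows of length at most 1 have covers with one common alphabet, so $G$ is bounded on them by a constant $M$. Subadditivity now gives
$$
G(f,J)\le M(|J|+1),\qquad G(f,J)\le G(f,I)+M(|J|-|I|+2)\quad\text{for }I\subset J. \tag{2}
$$
By Kingman's theorem for $\zeta_1$, the ratio $G(f,[0,p])/p$ converges almost everywhere to $g(f):=K(f,\tau,\epsilon)\le M$, and $g\circ\zeta_1=g$ almost everywhere.

To pass to moving windows we use return times, as in proofs of shape theorems [Bo]. (For related subadditive theorems see [AK] and [Le, Theorem 23].) Fix $\delta>0$. Almost every $f$ belongs to one of the sets
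$$
E_N=\{f:\ |G(f,[0,p])-pg(f)|\le\delta p+N\text{ for all }p\in\mathbb N\}.
$$
For almost every $f\in E_N$, the set $Z=\{j\in\mathbb Z:\zeta_jf\in E_N\}$ has a positive density in both directions. Hence the gap of $Z$ containing a point $a$ has length $o(|a|)$ as $|a|\to\infty$.

Let $[a,b]$ run through any admissible sequence, and write $\ell=b-a$. Since $|a|=O(\ell)$, there are $a'\le a\le a''$ with $a',a''\in Z$ and $a''-a'=o(\ell)$. Then
$$[a'',\lfloor b\rfloor]\subset[a,b]\subset[a',\lceil b\rceil].$$
The first and third windows start in $Z$ and have integer length $\ell+o(\ell)$. On each of them, $G(f,\cdot)$ is therefore within $\delta\ell+o(\ell)$ of $\ell g(f)$. By (2), applied to both inclusions, the same holds on $[a,b]$. Taking $\delta=1,\frac12,\frac13,\dots$ proves (b).

### Invariance

For $x\ge0$, apply (2) to $[x,x+p]\subset[0,p+\lceil x\rceil]$ to get $g\le g\circ\zeta_x$. Prepending one letter to a name of $\varphi_\tau f$ gives a name of $f$, so (H1b) yields $g\le g\circ\varphi_\tau$. In each inequality the two sides have the same distribution, so they agree almost everywhere.

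Now suppose $\mu$ is $(\zeta,\varphi)$-ergodic, and some nonconstant $\psi\in L^2(\mu)$ is invariant under $\zeta$ and $\varphi_\tau$. Then $t\mapsto\psi\circ\varphi_t$ is $\tau$-periodic and nonconstant. One of its Fourier coefficients is thus an eigenfunction of $\varphi$ with frequency $k/\tau$, where $k\in\mathbb Z\setminus\{0\}$. Since $L^2(\mu)$ is separable, there are only countably many eigenfrequencies, and hence only countably many such $\tau$. This proves (c).

### The time step

Fix $\tau,\tau',\eta>0$ and $p\in\mathbb N$, and put $\alpha=\tau'/\tau$. Take $\epsilon,r$ from (1) for $\eta/3$ and $\tau$. Let $g_1,\dots,g_N$ be the centres of an $(\epsilon,[-r,p+r])$-cover. Divide $[0,\tau]$ into intervals $J_1,\dots,J_m$ so short that each arc $\{\varphi_sg_k:s\in J_i\}$ has $d_{[0,p]}$-diameter less than $\eta/3$.

Every $(\epsilon,[-r,p+r])$-ball $B$ lies in the ball of radius $2\epsilon$ about some $g_k$. By (1), each set $\varphi_{J_i}B:=\bigcup_{s\in J_i}\varphi_sB$ then lies in a single $(\eta,[0,p])$-ball. The same statement holds, with the same $J_i$, after translating both windows.

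Let $\mathcal U=(U_a)_{a\in A}$ be any $(\epsilon,[-r,lp+r])$-cover. By the preceding paragraph and gluing, each $\varphi_{J_i}U_a$ is covered by $q^l$ $(\eta,[0,lp])$-balls. These balls form a cover $\mathcal V$ with alphabet $A\times\{1,\dots,m\}\times\{1,\dots,q^l\}$.

We have $j\tau'-\lfloor j\alpha\rfloor\tau\in[0,\tau)$. So if $w$ is a $\mathcal U$-name of $f$ with step $\tau$, then $(w_{\lfloor j\alpha\rfloor})_j$ is the first projection of a $\mathcal V$-name of $f$ with step $\tau'$. By (H2b), (R) and the linear bound for $K$ on $m$ letters,
$$
K(f,\tau',\mathcal V)\le\alpha K(f,\tau,\mathcal U)+l\log q+c,
$$
where $c$ is independent of $l$ and $\mathcal U$.

Take the infimum over $\mathcal U$, divide by $lp$, and let $l\to\infty$. By (2), the margins $r$ cost only a bounded amount, and the upper limits may be computed along multiples of $p$. Thus
$$
K(f,\tau',\eta)\le\alpha K(f,\tau,\epsilon)+\frac{\log q}{p}\le\alpha K(f,\tau)+\frac{\log q}{p}.
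$$
Let $p\to\infty$ and $\eta\to0$, and then exchange $\tau$ and $\tau'$. We obtain $K(f,\tau)=\tau K(f,1)$ for every $f$ and $\tau$. By (c), the function $K(\cdot,1)$ is therefore almost everywhere invariant under each $\zeta_x$ and each $\varphi_\tau$. This proves (d). ∎

## 4. All good complexity functions agree

The next lemma is a variable-length coding argument in the tradition of [OW]; compare also [Sh]. Kingman's theorem takes the place of the usual combinatorial estimates.

**Lemma 3.** *If $K$ satisfies* (H3) *and* (H4) *and $\mu$ is invariant, then $K_n(f,\tau,\mathcal U)/n\to P(f,\tau,\mathcal U)$ almost everywhere, for every $\tau$ and $\mathcal U$. Consequently $K(f,\tau)=P(f,\tau)$ almost everywhere, and $K_\mu=P_\mu$.*

*Proof.* Applying (H3) to $\{(w,n):P(w)<n\}$, with $n=P(w)+1$, gives
$$K(w)\le P(w)+O(\log(|w|+1)). \tag{3}$$
This proves the upper bound.

For the lower bound, fix $\delta>0$. By (H4), $\sum_u2^{-(1+\delta)K(u)}<\infty$. So there is a prefix code, not necessarily computable, with lengths $\ell(u)\le(1+\delta)K(u)+O(1)$. For $1\le N\le\infty$ put
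$$
\Phi^N(w)=\min\Big\{\sum_i(\ell(u_i)+1):\ w=u_1\cdots u_l,\ \ |u_i|\le N\Big\}.
$$
Each $\Phi^N$ is subadditive, so $\rho_N=\lim_n\Phi^N_n(\cdot,\tau,\mathcal U)/n$ exists almost everywhere. The $\rho_N$ decrease with $N$ and are at least $\rho_\infty$. Since $\Phi^N=\Phi^\infty$ on words of length $N$,
$$
\int\rho_N\,d\mu\le\frac1N\int\Phi^\infty_N\,d\mu\longrightarrow\int\rho_\infty\,d\mu .
$$
Hence $\rho_N\downarrow\rho_\infty$ almost everywhere.

For finite $N$ the code table is finite, so $P\le\Phi^N+O_N(1)$. Also $\Phi^\infty\le(1+\delta)K+O(1)$. Therefore, almost everywhere,
$$
P(f,\tau,\mathcal U)\le\inf_{N<\infty}\rho_N(f)=\rho_\infty(f)\le(1+\delta)\liminf_n\tfrac1nK_n(f,\tau,\mathcal U).
$$
Let $\delta\to0$. The last assertion follows by applying this to the rational covers of the windows $[0,p]$. ∎

**Proof of Theorem 1 in case (ii).** Lemma 3 transfers (a) and (d) from $P$ to $K$. The proofs of (b) and (c) used only (H1b), (H2b) and the bound $K(w)=O(|w|)$, which follows from (3). ∎

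## 5. Proof of Theorem 2

By Lemma 3 we may take $K=P$. All names in this section have step 1.

### The upper bound

Fix $\epsilon$ and $\Lambda$. Let $\mathcal U$ consist of the balls of radius $2\epsilon$ about the centres of an $(\epsilon,\Lambda)$-cover. Every $d_\Lambda$-ball of radius $\epsilon$ lies in a member of $\mathcal U$.

For $m\in\mathbb N$, let $S$ be a largest $(\Lambda,m,\epsilon)$-separated set. For each $f$, maximality applied to $\varphi_{-1/2}f$ gives $g\in S$ with $d_\Lambda(\varphi_jf,\varphi_{j+1/2}g)<\epsilon$ for $0\le j<m$. So there is a list of at most $|S|$ words of length $m$ that contains a $\mathcal U$-name of every point.

Describe a long name block by block, giving for each block its position in this fixed finite list and one continuation bit. This yields
$$
P(f,1,3\epsilon,\Lambda)\le P(f,1,\mathcal U)\le\frac{\log N^\epsilon_\Lambda(m)+2}{m}.
$$
Let $m\to\infty$, take $\Lambda=[0,p]$, divide by $p$, and let $p\to\infty$ and $\epsilon\to0$. We get $P(f,1)\le h_{\rm top}$ for every $f$. Hence $P_\mu\le h_{\rm top}$.

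### The lower bound

We average over separated sets, following Misiurewicz [Mi] as in [BC], but do so only once. Fix $\eta>0$ and $\beta<h_{\rm top}(\eta)$. Choose $L_k,T_k\to\infty$ and $([0,L_k],T_k,\eta)$-separated sets $S_k$ with $\log|S_k|\ge\beta L_kT_k$. By compactness, a subsequence of the measures
$$
\mu_k=\frac1{|S_k|L_kT_k}\sum_{f\in S_k}\int_0^{L_k}\!\!\int_0^{T_k}\delta_{\zeta_x\varphi_tf}\,dt\,dx
$$
converges weakly to a measure $\mu$. It is invariant because both sides of the rectangle tend to infinity.

Take $\epsilon,r$ from (1) for $\eta$ and $\tau=1$. Fix $p,m\in\mathbb N$ and an $(\epsilon,[0,p])$-cover $\mathcal U$, and write $c(f)=P_m(f,1,\mathcal U)$. We drop the index $k$ from $S,L,T$.

For $v\in[0,p)\times[0,m)$, tile the plane by the rectangles $[x,x+p)\times[t,t+m)$ with corners $(x,t)\in v+p\mathbb Z\times m\mathbb Z$. Let $Q_v=X\times Y$ be the set of these corners for the tiles that meet $[-r,L+r]\times[-1,T]$. Assign to each $f\in S$ an array of words indexed by $Q_v$: at $(x,t)$, put a name of $\zeta_x\varphi_tf$ of length $m$ and least complexity.

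*At most $q^{m|Q_v|}$ points of $S$ receive the same array.* To see this, consider the $m|Y|$ times $s=t+j$ with $t\in Y$ and $0\le j<m$. At each such time, the array places $\varphi_sf$ in a specified $(\epsilon,[x,x+p])$-ball for every $x\in X$. By gluing, $\varphi_sf$ lies in one of $q^{|X|}$ specified balls of radius less than $\epsilon$, for a window containing $[-r,L+r]$. Every time in $(0,T)$ follows one of the times $s$ by less than 1. So by (1), two points of $S$ that lie in the same ball at every time $s$ are not separated, and hence coincide. This proves the claim.

Summing over arrays and using $\sum_w2^{-P(w)}\le1$ in each entry gives
$$
\sum_{f\in S}2^{-\sum_{(x,t)\in Q_v}c(\zeta_x\varphi_tf)}\le q^{m|Q_v|}.
$$
By Jensen's inequality,
$$
\log|S|\le\frac1{|S|}\sum_{f\in S}\ \sum_{(x,t)\in Q_v}c(\zeta_x\varphi_tf)+m|Q_v|\log q .
$$
Uniformly in $v$, we have $|Q_v|=(1+o(1))LT/(pm)$, and only $o(LT)$ of these corners lie outside $[0,L]\times[0,T]$. The function $c$ is bounded. Averaging over $v$ and dividing by $LT$ therefore gives
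$$
\beta\le\frac1{pm}\int c\,d\mu_k+\frac{\log q}{p}+o(1).
$$
Since $c$ is upper semicontinuous, we may pass to the limit $\mu$. Letting $m\to\infty$ then yields
$$
\int P(f,1,\mathcal U)\,d\mu\ge p\beta-\log q\qquad\text{for every }(\epsilon,[0,p])\text{-cover }\mathcal U. \tag{4}
$$

As in [BC], let $\mathcal U^s$ consist of all the balls of the first $s$ rational $(\epsilon,[0,p])$-covers. Relabelling letters changes $P$ by $O(1)$, so $P(f,1,\mathcal U^s)$ decreases to $P(f,1,\epsilon,[0,p])$. By bounded convergence, (4) holds for this limit too. Divide by $p$ and let $p\to\infty$, using Theorem 1(b) and the bound (2). We obtain
$$P_\mu\ge P_\mu(1,\epsilon)\ge\beta.$$

Finally, $P_\mu$ is the integral of the Borel function $P(\cdot,1)$, which does not depend on $\mu$. So some ergodic component $\nu$ of $\mu$ has $P_\nu\ge\beta$. Letting $\beta\uparrow h_{\rm top}(\eta)$ and $\eta\downarrow0$ completes the proof. ∎

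## Appendix. The implicit conditions cannot be dropped

Nothing here is used above. The functions $K$ in A.1 and A.4 satisfy (H1) and (H2) even with the error terms of [BC], which are $\log|u|+O(1)$ in (H1a) and $O(1)$ in (H2).

**A.1. Two factors in (H1b) are not enough** (compare [dBE]). Let $K(w)=|w|(2+g(|w|))$, where $g(n)=\sin\ln\ln(n+3)$. This increases with $|w|$, so (H1a) and (H2) hold. For lengths $m\le n$, the defect in (H1b) is
$$m\big(g(m+n)-g(m)\big)+n\big(g(m+n)-g(n)\big).$$
It is $o(n)$ uniformly in $m$, as one sees by treating $m\le n/\ln n$ and $m>n/\ln n$ separately. So (H1b) holds, but $K_n/n=2+g(n)$ does not converge.

**A model system.** Let $\mathcal L$ be the set of functions $u:\mathbb R^2\to[0,1]$ that are 1-Lipschitz for the maximum norm. Let $\zeta$ and $\varphi$ translate the two variables, and put
$$d_\Lambda(u,v)=\sup_{x\in\Lambda,\ t\in\mathbb R}e^{-|t|}|u(x,t)-v(x,t)|.$$
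To regard $u$ as a real function on the line, compose $x\mapsto u(x,\cdot)$ with an injection $C(\mathbb R)\to\mathbb R$.

The space $\mathcal L$ is compact and satisfies (A3). A set $E$ of $d_\Lambda$-diameter less than $2\epsilon$ lies in one $(\epsilon,\Lambda)$-ball, centred at $\frac12(\sup E+\inf E)$. Hence (A2) holds with $q=1$.

With $\Delta(x,t)=\max(0,\frac14-\max(|x|,|t|))$, the space contains the fields
$$
u(x,t)=\sum_{i,j\in\mathbb Z}\xi_{ij}\,\Delta(x-i-\sigma,\ t-j-\theta_i),\qquad \xi_{ij}\in\{0,1\},\quad\sigma,\theta_i\in[0,1). \tag{5}
$$
We use one counting fact. For any fixed decoding map, the probability that $n$ independent fair bits are decoded from some word with $P<n-t$ is at most $2^{-t}$.

**A.2. Precompactness is not enough for Theorem 2.** Let $\mathcal F$ consist of those $u\in\mathcal L$ for which $u(x,t)\to0$ as $|t|\to\infty$, for every $x$. It is dense in $\mathcal L$, so (A1)–(A3) persist. Finite sums of the form (5) show that $h_{\rm top}\ge1$. By dominated convergence, the only invariant measure is the point mass at $0$, and its complexity $P_\mu$ is zero.

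**A.3. Exceptional steps occur in Theorem 1(c).** In (5), take independent fair bits, a uniform $\sigma$, and a common uniform phase $\theta_i=\theta$. The law of $u$ is a suspension of a Bernoulli shift, so it is $(\zeta,\varphi)$-ergodic. Let $2\epsilon=\frac14e^{-1/10}$.

If $|\theta-\frac12|<\frac1{20}$, every $\varphi_ju$ with $j\in\mathbb Z$ vanishes for $|t|\le\frac15$. The sampled orbit then lies in one $(\epsilon,\Lambda)$-ball, and $P(u,1,\epsilon)=0$.

If $\theta<\frac1{10}$, then, given $\sigma$ and $\theta$, a name of length $n$ for an $(\epsilon,[0,p])$-cover determines $pn$ of the bits. Counting and the Borel–Cantelli lemma give $P(u,1,\epsilon)\ge1$ almost surely on this event. So $P(\cdot,1,\epsilon)$ is not almost surely constant.

**A.4. Theorem 1(d) fails under (H1), (H1\*) and (H2) alone.** The example is suggested by sequence entropy [Ku]. For a 4-adic integer $y$, let $\operatorname{od}(y)$ be its sequence of base-4 digits in positions $1,3,5,\dots$. Put
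$$D_k=\Big\{\sum_{l<k}s_l16^l:\ s_l\in\{0,1,2,3\}\Big\}.$$
On $y+D_k$, the map $\operatorname{od}$ takes at most $2^k$ values, determined by the carries out of positions $0,2,\dots,2k-2$. On $y+4D_k$ it is injective, since the first digit at which two elements differ is in an odd position.

For an integer $z\ge0$, split the positions $0\le j<n$ of a word into classes according to $\operatorname{od}(j+z)$. There are $O(\sqrt n)$ classes. If $n\le16^k$, each class lies in at most two translates of $D_k$. Define
$$
K(w)=|w|^{2/3}+\max_{z,v,\pi}\ \sum_{\text{classes }c}P\big(\pi(v)|_c\big),
$$
where $v$ ranges over prefixes of $w$ and $\pi$ over maps of the alphabet to itself. The maximum ensures (H1a) and (H2a). Applying the properties of $P$ class by class gives (H1\*) with $h(n)=O(\sqrt n)$. It also gives (H2b), because the extra term $n^{2/3}$ on the right absorbs the error $O(\sqrt n)$.

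In (5), take independent uniform $\sigma,\theta_i$ and independent Haar-distributed 4-adic integers $y_i$. Attach independent fair bits to the distinct pairs $(i,\operatorname{od}(y_i+j))$, and let $\xi_{ij}$ be the corresponding bit. The columns are independent, identically distributed and stationary in time. So the law $\mu$ of $u$ is invariant and even $\zeta$-ergodic. Condition on $\sigma$ and all $\theta_i,y_i$.

*Step $\tau=1$.* For any $\epsilon,\Lambda$ and a suitable cover, $u$ has a name whose $j$th letter is a fixed function of the bits $\xi_{ij'}$ with $|i|$ and $|j'-j|$ bounded. Let $16^{k-1}<n\le16^k$. On any class, this name is described by $O(2^k)$ of the bits, together with $O(k)$ further bits specifying the class and the relevant $y_i\bmod16^k$. Thus $K_n=O(n^{3/4})$, and $K_\mu(1)=0$.

*Step $\tau=4$.* Let $2\epsilon<1/(4e)$. The $j$th letter of a name for an $(\epsilon,[0,p])$-cover determines $\xi_{i,4j}$ for $0\le i<p$. For $n=16^k$ and $z=0$ there are $4^k$ classes, each a translate of $D_k$. The subword on each class therefore determines $p4^k$ independent fair bits. By counting and Borel–Cantelli, almost surely all such subwords have $P\ge(p-1)4^k$ for large $k$. Hence $K(u,4,\epsilon,[0,p])\ge p-1$, and $K_\mu(4)\ge1>4K_\mu(1)$.

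**Measurable orbits are continuous.** To average along orbits, as [BC] do, the orbits must be measurable. This already implies the continuity we assumed. Write $T_v=\zeta_x\varphi_t$ for $v=(x,t)$. By (1), the maps $T_v$ with $v\in[0,1]^2$ are uniformly equicontinuous. By (A1), for any $\epsilon,\Lambda$ there is a set $E\subset[0,1]^2$ of positive measure on which $T_vf$ stays in one $(\epsilon,\Lambda)$-ball. By Steinhaus's theorem, every small vector is a difference $v'-v$ of points of $E$. Applying $T_{(1,1)-v}$ to $T_vf$ and $T_{v'}f$ shows that the orbit of $f$ is continuous at $(1,1)$. Since $f$ is arbitrary, all orbits are continuous everywhere.
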